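\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\kk}{\mathbf k}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Loop spaces and persistence: long bars in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop spaces, Persistence modules, Boundary depth, Symmetric spaces.}
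\subjclass[2020]{55N31, 53C23 (Primary); 53C35, 58E10 (Secondary)}

\begin{abstract}
For a closed simply connected Riemannian manifold, the finite bars in degree $i$ of the length filtration of the loop space are known to have length $O(i)$. We prove that this estimate is optimal. Metrics with bars of linear length exist on every product of two closed simply connected manifolds of positive dimension, and on every simply connected compact symmetric space of rank at least two. Among these symmetric spaces, rank one is therefore characterized by the existence, for every metric, of a bound independent of the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morse theory on loop spaces has a quantitative side, going back to Gromov \cite{Gr78}, that is conveniently expressed through persistence. Let $(M,g)$ be a closed simply connected Riemannian manifold. Filter the based loop space $\Omega M$, or the free loop space $\Lambda M$, by length. Over a field, the homology groups of the sublevel sets form a persistence module. Its infinite bars record the length needed to represent a homology class, and Gromov proved that this length is comparable to the degree. A finite bar records a cycle of short loops that bounds, but only through longer loops. Denote by $\beta_i$ the supremum of the lengths of the finite bars in degree $i$. This is the boundary depth in the terminology of Usher \cite{Us}.

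Building on work of Nabutovsky--Rotman \cite{NR}, Block--Manin--Weinberger \cite[Theorem B]{BMW} proved for both loop spaces that
\begin{equation}\label{eq:BMW}
\beta_i\leq C(i+1).
\end{equation}
They suggest, by analogy with Gromov's theorem, that linear growth may be unavoidable. The results obtained since then point in the opposite direction. Chen--Deng--Zhang \cite[Theorem 2.1]{CDZ1} showed that $\sup_i\beta_i(\Omega M;\Ft)<\infty$ for every metric on a simply connected compact symmetric space of rank one. They call this property \emph{uniform death}. It is a main step in their proof that such a metric has infinitely many closed geodesics, which extends the preprint \cite{OA} on spheres. In \cite{CDZ2} they obtain a version for free loops, in large characteristic, on manifolds whose rational cohomology has one generator. Shelukhin--Zhang \cite{SZ} prove a related bound for Reeb flows on $S^*S^n$ with finitely many prime orbits. To our knowledge, no simply connected example with unbounded $\beta_i$ was known, and the following question has remained open.

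\medskip

\emph{Does uniform death hold on every closed simply connected Riemannian manifold? If it does not, can the order of growth in \eqref{eq:BMW} be improved?}

\medskip

We show that the answer to both parts is no. We construct non-empty $C^0$-open sets of Riemannian metrics for which
\[
\beta_i\geq c\,i\quad\text{for some $c>0$ and infinitely many $i$.}
\]
Theorem \ref{thm:prod} provides such metrics on every product of two closed simply connected manifolds of positive dimension. It covers based loops over any field and free loops in characteristic zero. Thus \eqref{eq:BMW} is optimal in every dimension $n\geq4$. Theorem \ref{thm:sym} provides them, for based loops over $\Ft$, on every simply connected compact symmetric space of rank at least two. This is the converse of the theorem of Chen--Deng--Zhang. On $S^2\times S^2$ the lower bound holds for all large $i$.

\medskip

The two theorems rest on one mechanism, described in \S\ref{sec:filt}. Suppose that a homology class requires long loops for each of two length functionals. Suppose also that a cycle representing it can be cut into two halves, one short for the first functional and one short for the second. Under a suitable independence condition, the common boundary of the halves cannot be filled by loops that are short for both. The difficulty is to make this boundary short for a single norm that dominates the two functionals. This is where higher rank enters. A loop then has a second direction in which it must move, and it can do so at the moments when this motion is cheapest. We carry this out for products in \S\ref{sec:prod} and for symmetric spaces in \S\ref{sec:sym}. The resulting norms are of Finsler type, and \S\ref{sec:approx} converts them into Riemannian metrics.

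\section{Length filtrations}\label{sec:filt}

This section fixes the notation and gives the criterion that detects all our bars. Homology is taken over a field $\kk$.

\subsection{Basic definitions}\label{subsec:basic}

Let $M$ be a closed connected manifold, and let $P(p,q)$ be the space of $H^1$ paths $[0,1]\to M$ from $p$ to $q$. We write $\LL$ or $\LL M$ for one of $\Omega M$, $\Lambda M$, $P(p,q)$. A \emph{(semi)norm on $M$} is a continuous function $F$ on $TM$ that is a (semi)norm on each tangent space. Put
\[
\ell_F(\gamma)=\int_0^1F(\dot\gamma)\,dt,\qquad \LL_F^a=\{\ell_F<a\},\qquad
V_F(a)=\operatorname{im}\bigl(H_*(\LL_F^a)\to H_*(\LL)\bigr).
\]
A Riemannian metric is identified with its norm. Reparametrization at constant speed shows that the bar lengths do not change if length is replaced by the Lipschitz constant, as in \cite{BMW}, or by the square root of the energy.

\begin{dfn}
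Let $a<b$. An \emph{$(a,b)$-class} of $F$ in degree $i$ is an element of $H_i(\LL_F^a)$ that is non-zero in $H_i(\LL_F^b)$ and zero in $H_i(\LL)$. The number $\beta_i$ is the supremum of $b-a$ over such classes, and is $0$ if there are none. We say that $F$ has \emph{long bars in the degrees $(i_k)$} if there are $\kappa>1$ and $a_k\to\infty$ such that $F$ has an $(a_k,\kappa a_k)$-class in degree $i_k$ for all large $k$.
\end{dfn}

We will repeatedly use the approximation by broken geodesics \cite[\S16]{Mi}. Fix a Riemannian metric $g$ and a number $r>0$ smaller than its injectivity radius. Cut each $\gamma\in\LL_g^a$ into $Q=\lceil(a+1)/r\rceil$ arcs on which $t+\ell_g(\gamma|_{[0,t]})$ increases by equal amounts. These arcs have length at most $r$ and depend continuously on $\gamma$. Now replace growing initial portions of each arc by their chords, that is, by the minimizing geodesics with the same ends. This deforms $\LL_g^a$, without increasing length, into a space of broken geodesics that is a manifold of dimension at most $Q\dim M$. In particular,
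\begin{equation}\label{eq:dim}
H_i(\LL_g^a)=0\quad\text{for }i>C_g(a+1).
\end{equation}

\begin{lem}\label{lem:open}
Suppose that a Riemannian metric $g$ has long bars in the degrees $(i_k)$. Then every metric in a $C^0$-neighborhood of $g$ satisfies $\beta_{i_k}\geq c\,i_k$ for some $c>0$ and all large $k$.
\end{lem}

\begin{proof}
If $\lambda^{-1}\ell_g\leq\ell_{g'}\leq\lambda\ell_g$ and $\lambda^2<\kappa$, then an $(a_k,\kappa a_k)$-class of $g$ gives a $(\lambda a_k,\kappa a_k/\lambda)$-class of $g'$. Moreover, $i_k\leq C_g(a_k+1)$ by \eqref{eq:dim}.
\end{proof}

\subsection{A criterion for long bars}

The following is a filtered Mayer--Vietoris argument.

\begin{prop}\label{prop:MV}
Let $F_+,F_-$ be seminorms, let $F=\max\{F_+,F_-\}$, and let $a<b$. Let $X$ be a compact polyhedron, and let $\Gamma:X\to\LL$ and $s:X\to\R$ be continuous maps such that:
\begin{itemize}
\item[(i)] $\ell_{F_+}\circ\Gamma<a$ on $\{s\geq0\}$;
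\item[(ii)] $\ell_{F_-}\circ\Gamma<a$ on $\{s\leq0\}$;
\item[(iii)] $\ell_F\circ\Gamma<a$ on $\{s=0\}$.
\end{itemize}
If some $x\in H_{i+1}(X)$ satisfies $\Gamma_*x\notin V_{F_+}(b)+V_{F_-}(b)$, then $F$ has an $(a,b)$-class in degree $i$.
\end{prop}

\begin{proof}
By compactness there is $\epsilon>0$ such that the three inequalities hold on $X_+=\{s>-\epsilon\}$, on $X_-=\{s<\epsilon\}$ and on $X_+\cap X_-$, respectively. Represent $x$ by $c_++c_-$, with $c_\pm$ a chain in $X_\pm$. The cycle $y=\Gamma_*\partial c_+=-\Gamma_*\partial c_-$ lies in $\LL_F^a$ and bounds in $\LL$.

Suppose that $y=\partial e$ with $e$ a chain in $\LL_F^b\subset\LL_{F_+}^b\cap\LL_{F_-}^b$. Then $\Gamma_*c_+-e$ is a cycle in $\LL_{F_+}^b$ and $\Gamma_*c_-+e$ is a cycle in $\LL_{F_-}^b$. Their sum represents $\Gamma_*x$, a contradiction.
\end{proof}

\section{From norms to Riemannian metrics}\label{sec:approx}

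Reversible Finsler distances are known to be limits of Riemannian distances, see Braides--Buttazzo--Fragal\`a \cite{BBF}. We need a version for families of paths, with an error that does not depend on the dimension of the family. We obtain it from covers of the kind introduced by Ostrand \cite{Os}.

\subsection{Approximation in families}

\begin{prop}\label{prop:approx}
Let $F$ be a norm on $M$, with $\dim M\geq3$, and let $\eta>0$. There are a smooth Riemannian metric $g\geq F$ and a constant $C$ with the following property. For all $a>0$ and $a'=(1+\eta)a+C$, the inclusion $\LL_F^a\to\LL_F^{a'}$ is homotopic to a map into $\LL_g^{a'}$.
\end{prop}

\begin{proof}
Fix a Riemannian norm $|\cdot|$ with $F\leq|\cdot|\leq AF$. Distances, geodesics and chords refer to $|\cdot|$. Choose $\theta\in(0,1)$ with $(1+\theta)^2+4A\theta\leq1+\eta$.

\smallskip
\noindent\emph{Step 1.} There is $A_1=A_1(A,\theta)$ such that, for any finite collection of disjoint embedded arcs, some smooth metric $g$ satisfies
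\begin{equation}\label{eq:g}
F\leq|\cdot|_g\leq A_1|\cdot|\ \text{ everywhere},\qquad |\cdot|_g\leq(1+\theta)F\ \text{ on tangents to the arcs}.
\end{equation}
Indeed, let $F(\xi_0)=1$. Choose a linear form $\lambda$ on the same tangent space with $\lambda(\xi_0)=1$ and $|\lambda|\leq F$. The quadratic form
\[
(1+\theta)\lambda(\xi)^2+(1+\theta^{-1})\,|\xi-\lambda(\xi)\xi_0|^2
\]
dominates $F^2$ and equals $1+\theta$ at $\xi_0$. It is at most $|\xi|^2$ times a constant depending only on $A$ and $\theta$. After multiplication by $1+\theta/2$ it satisfies \eqref{eq:g} strictly, for a suitable $A_1$, so it extends to a local solution. Away from the arcs we use $2|\cdot|^2$. The conditions are convex in the quadratic form, so a partition of unity gives $g$.

\smallskip
\noindent\emph{Step 2.} Choose $r>0$, smaller than half the injectivity radius, such that the chord of any path of $|\cdot|$-length at most $r$ has $F$-length at most $1+\theta$ times that of the path. This is possible because $F$ is almost constant in small normal charts, and segments minimize length for a constant norm. Embed $D=\{(x,y):d(x,y)\leq r\}$ in some $\R^m$, and fix an integer $J\geq mA_1/\theta$. For $(x,y)\in D$, let $x=x_0,x_1,\dots,x_J=y$ be equally spaced points on the chord $\sigma$ from $x$ to $y$.

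For $\tau>0$ and $1\leq j\leq J$, let $D_j$ be the set of points of $D$ all of whose coordinates are at distance at least $\tau/3J$ from $\tau(j/J+\Z)$. It is a finite disjoint union of compact pieces of diameter at most $\tau\sqrt m$. Each coordinate excludes at most one $j$, so every point of $D$ lies in all but at most $m$ of the $D_j$.

Let $\rho>0$. If $\tau$ is small, there are continuous maps $u_j,v_j:D\to M$ that are $\rho$-close to $x_{j-1},x_j$ and constant on each piece of $D_j$. They are obtained by geodesic interpolation with cutoff functions supported near the pieces. The constant values may be perturbed independently. As $\dim M\geq3$, we can arrange that the finitely many geodesic segments $[u_j,v_j]$ corresponding to all the pieces of all the $D_j$ are non-constant and pairwise disjoint. Let $g$ be the metric that Step 1 attaches to these arcs.

\smallskip
\noindent\emph{Step 3.} Let $\sigma'$ be the broken geodesic through
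\[
x_0,\ u_1,\ v_1,\ x_1,\ u_2,\ v_2,\ x_2,\ \dots,\ x_J.
\]
Sliding $u_j,v_j$ to $x_{j-1},x_j$ gives a homotopy from $\sigma'$ to $\sigma$, with fixed ends and continuous in $(x,y)$. We take $\rho$ so small that $4A_1J\rho\leq\theta r$ and that all paths in this homotopy have $F$-length at most $\ell_F(\sigma)+\theta r$. All but at most $m$ of the segments $[u_j,v_j]$ are among the chosen arcs. Hence
\[
\ell_g(\sigma')\leq(1+\theta)(\ell_F(\sigma)+\theta r)+A_1\Bigl(\frac{mr}{J}+4J\rho\Bigr)\leq(1+\theta)\ell_F(\sigma)+4\theta r.
\]
Finally, deform $\gamma\in\LL_F^a$ into $Q=\lceil(Aa+1)/r\rceil$ chords as in \S\ref{subsec:basic}, and then deform each chord $\sigma$ to $\sigma'$. Both the $F$-length during the deformation and the $g$-length at its end are less than
\[
(1+\theta)^2a+4\theta rQ\leq(1+\eta)a+4(1+r).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:riem}
Let $\dim M\geq3$. If a norm $F$ on $M$ has long bars in the degrees $(i_k)$, then so does some Riemannian metric.
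\end{cor}

\begin{proof}
Choose $\eta$ with $1+2\eta<\kappa$ and take $g$ from Proposition \ref{prop:approx}. For large $k$, an $(a_k,\kappa a_k)$-class of $F$ is homologous in $\LL_F^{\kappa a_k}$ to a class from $\LL_g^{(1+2\eta)a_k}$. The latter vanishes in $\LL$, and it is non-zero in $\LL_g^{\kappa a_k}\subset\LL_F^{\kappa a_k}$.
\end{proof}

\section{Products}\label{sec:prod}

In this section $\LL$ is either $\Omega$, with $\kk$ arbitrary, or $\Lambda$, with $\kk$ of characteristic zero. The manifolds $B$ and $N$ are closed, simply connected and of positive dimension.

\subsection{Main result and critical levels}

\begin{thm}\label{thm:prod}
There is a non-empty $C^0$-open set of Riemannian metrics on $B\times N$ each of which satisfies $\beta_i(\LL(B\times N);\kk)\geq c\,i$ for some $c>0$ and infinitely many $i$.
\end{thm}

The theorem applies to $S^2\times S^{n-2}$ for every $n\geq4$. Its proof is given in \S\ref{subsec:pf-prod}, after some preparation.

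For a norm $F$ on $B$ and $0\neq z\in H^d(\LL B)$, let $c_F(z)$ be the supremum of the $a$ for which $z$ vanishes on $\LL_F^aB$. Since cycles are compact, $z$ also vanishes there for $a=c_F(z)$. If $a>c_F(z)$, then $z$ pairs non-trivially with a cycle in $\LL_F^aB$. The number $c_F(z)$ is monotone in $F$. We will use two classical results, which apply to $N$ as well.
\begin{itemize}
\item[(a)] For a Riemannian metric $g$ on $B$ there is $C$ such that $H_d(\LL B)\subset V_g(Cd)$ for all $d\geq1$ (Gromov \cite{Gr78}, \cite[Theorem 7.3]{Gr99}). Together with \eqref{eq:dim} this gives, after enlarging $C$,
\begin{equation}\label{eq:gromov}
d/C\leq c_g(z)\leq Cd\qquad\text{for $0\neq z\in H^d(\LL B)$ and $d$ large.}
\end{equation}
\item[(b)] The degrees $d$ with $H^d(\LL B)\neq0$ form an infinite set with bounded gaps. For $\Omega$ this is due to Serre \cite{Se}. For $\Lambda$ it is due to Sullivan, see \cite{VS}. Indeed, let $y$ be an odd generator of lowest degree in the minimal model of $B$, and let $x_1,\dots,x_r$ be the generators of smaller degree. Then the classes $\bar x_1\cdots\bar x_r\bar y^m$ in the model of $\Lambda B$ are non-zero for all $m$.
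\end{itemize}

\subsection{Many norms with a cheap sum}

We first find many norms on $B$, each with large critical levels, whose sum has critical levels of the same order. The proof refines Gromov's proof of (a), in which a $1$-skeleton is collapsed to a point.

\begin{lem}\label{lem:many}
There is a constant $C$ such that, for every $J\geq1$, there are norms $F_1,\dots,F_J$ on $B$ with
\[
c_{F_j}(z)\geq d/C\quad(1\leq j\leq J),\qquad c_{F_1+\dots+F_J}(z)\leq Cd
\]
for all large $d$ and all $0\neq z\in H^d(\LL B)$.
\end{lem}

\begin{proof}
Let $n=\dim B$. Embed $B$ as a real-analytic submanifold of some $\R^D$, with induced metric $g$. After rescaling, the union $W$ of the closed unit lattice cubes that meet $B$ lies in a tubular neighborhood $U$ of $B$. As $B$ is simply connected, the retraction $U\to B$ is homotopic to a smooth map $H$ that sends the $1$-skeleton of $W$ to the base point $*$.

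Fix $r\leq1$ smaller than the injectivity radius, and call a geodesic $\sigma:[0,1]\to B$ \emph{short} if its length is at most $r$. Short geodesics form a compact real-analytic family of dimension $2n$. By uniform finiteness in subanalytic families \cite{BM}, there is $m$ such that each coordinate of each short geodesic has at most $m$ intervals of monotonicity. Fix also a triangulation of $B$ with $*$ as a vertex and with simplices of diameter at most $r/3$. None of these choices depends on $J$.

For $t\in(0,1)$ and small $\epsilon>0$, let $\theta_t:\R\to\R$ be smooth and non-decreasing, with $\theta_t(x+1)=\theta_t(x)+1$, equal to $0$ on $[0,t-\epsilon]$ and to $1$ on $[t+\epsilon,1]$. For $\mathbf t\in(0,1)^D$ put
\[
h_{\mathbf t}:B\to B,\qquad h_{\mathbf t}(x)=H\bigl(\theta_{t_1}(x_1),\dots,\theta_{t_D}(x_D)\bigr).
\]
Let $Z_{\mathbf t}$ be the set of $x\in\R^D$ such that $x_i\in t_i+\Z$ for at least two indices $i$. The map $h_{\mathbf t}$ has three properties.
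\begin{itemize}
\item[(i)] It is homotopic to the identity, because $(\theta_{t_1},\dots,\theta_{t_D})$ preserves each cube.
\item[(ii)] It equals $*$ at the points whose $\ell^\infty$-distance to $Z_{\mathbf t}$ exceeds $\epsilon$, because there at most one of the $\theta_{t_i}(x_i)$ is not an integer.
\item[(iii)] For short $\sigma$ we have $\ell_g(h_{\mathbf t}\circ\sigma)\leq C_1:=Dm\max_W\|dH\|$, because $\theta_t$ increases by at most $1$ on an interval of length $1$.
\end{itemize}

Choose $\mathbf t^1,\dots,\mathbf t^J$ generically. Then no short geodesic meets more than $2n$ of the sets $Z_{\mathbf t^j}$. Indeed, short geodesics with $2n+1$ marked points depend on $4n+1$ parameters, whereas $2n+1$ incidences prescribe $4n+2$ of the coordinates of the $\mathbf t^j$. The exceptional choices therefore have measure zero. Likewise, the finitely many short geodesics joining two vertices, including the constant ones, avoid all the $Z_{\mathbf t^j}$. By compactness both statements hold for the closed $\epsilon$-neighborhoods of the $Z_{\mathbf t^j}$ once $\epsilon$ is small. Writing $h_j=h_{\mathbf t^j}$, we obtain $h_j(*)=*$ and
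\begin{equation}\label{eq:cost}
\sum_{j=1}^J\ell_g(h_j\circ\sigma)\leq2nC_1
\end{equation}
for every short $\sigma$. This sum is zero if both ends of $\sigma$ are vertices.

Put $F_j(\xi)=|dh_j(\xi)|+|\xi|/J$. The map $h_j$ is homotopic to the identity, also as a based map since $\pi_1B=0$. It therefore acts trivially on $H_*(\LL B)$, and it sends $\LL_{F_j}^aB$ into $\LL_g^aB$. Thus $c_{F_j}(z)\geq c_g(z)$, and \eqref{eq:gromov} gives the lower bound.

For the upper bound, use (a) to find a family of loops of length less than $Cd$, parametrized by a $d$-dimensional polyhedron $X$, on which $z$ is non-zero. Deform it to broken geodesics with $Q\leq C_2d$ pieces of length at most $r/3$. The break points define a map $X\to B^Q$. Deform this map into the $d$-skeleton of the product cell structure, keeping each point in the smallest closed cell that contains it. Consecutive break points stay within distance $r$, so this deforms the family of loops. At the end, at most $d$ break points of each loop are not vertices. Hence at most $2d$ pieces contribute to \eqref{eq:cost}, and the $(F_1+\dots+F_J)$-length of each loop is at most $(4nC_1+rC_2)d$. This constant is independent of $J$.
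\end{proof}

\begin{cor}\label{cor:two}
There are norms $F',F''$ on $B$, non-zero classes $z_k\in H^{d_k}(\LL B)$ with $d_k\to\infty$, and numbers $L_k\in[d_k/C,Cd_k]$ such that
\[
c_{F'}(z_k)\geq L_k,\qquad c_{F''}(z_k)\geq L_k,\qquad c_{F'+F''}(z_k)<1.1\,L_k.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:many} with $J=2^p$, where $1.1^p>C^2$. Given $z\neq0$ of large degree and $S\subset\{1,\dots,J\}$, let $c(S)$ be the critical level of $z$ for $\sum_{j\in S}F_j$. Start from the full set, split it into two halves, keep the half with the smaller value of $c$, and repeat. Over $p$ steps the value of $c$ drops by a factor of at most $C^2$. So at some step
\[
c(S'\sqcup S'')<1.1\min\{c(S'),c(S'')\}.
\]
There are finitely many pairs $(S',S'')$. By (b), one of them occurs for classes $z_k$ of unbounded degree. Let $F',F''$ be the corresponding sums, and let $L_k$ be the minimum above.
\end{proof}

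\subsection{Proof of Theorem \ref{thm:prod}}\label{subsec:pf-prod}

Fix a metric $g_N$ on $N$. By (b), there are non-zero classes $w_k\in H^{e_k}(\LL N)$ with $e_k-d_k$ bounded. By \eqref{eq:gromov}, the ratios $c_{g_N}(w_k)/L_k$ stay in a compact subset of $(0,\infty)$. Passing to a subsequence and rescaling $g_N$, we may assume that
\[
L_k\leq c_{g_N}(w_k)<1.1\,L_k.
\]
For $(\xi,\zeta)\in TB\times TN$ put
\[
F_+(\xi,\zeta)=F''(\xi)+|\zeta|,\qquad F_-(\xi,\zeta)=2F'(\xi).
\]
Then $F=\max\{F_+,F_-\}$ is a norm on $B\times N$, independent of $k$. We now drop the index $k$.

The class $z\times w$ vanishes on $\LL_{F_-}^{2L}=\LL_{F'}^LB\times\LL N$. It also vanishes on $\LL_{F_+}^{2L}$. Indeed, this set is covered by the open sets $\LL_{F''}^LB\times\LL N$ and $\LL B\times\LL_{g_N}^LN$, on which $z$ and $w$, respectively, vanish.

Choose a cycle $x_B$ of loops $\gamma$ in $B$ with $\ell_{F'}(\gamma)+\ell_{F''}(\gamma)<1.1L$ and $\langle z,x_B\rangle\neq0$. Choose a cycle $x_N$ of constant speed broken geodesics $\omega$ in $N$, of length less than $1.1L$, with $\langle w,x_N\rangle\neq0$. Then
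\[
[x_B\times x_N]\notin V_{F_+}(2L)+V_{F_-}(2L).
\]
We represent this class, on the product of the two parameter polyhedra, by
\[
\Gamma(\gamma,\omega)(t)=\bigl(\gamma(t),\omega(\tau_\gamma(t))\bigr),\qquad
\tau_\gamma(t)=\frac{t+\ell_{F'}(\gamma|_{[0,t]})}{1+\ell_{F'}(\gamma)}.
\]
Linear interpolation between $\tau_\gamma$ and the identity shows that the class is unchanged. Put $s=\ell_{F'}(\gamma)-0.55L$. We check the three conditions of Proposition \ref{prop:MV}.
\begin{itemize}
\item[(i)] If $s\geq0$, then $\ell_{F''}(\gamma)<0.55L$, so $\ell_{F_+}(\Gamma)<1.65L$.
\item[(ii)] If $s\leq0$, then $\ell_{F_-}(\Gamma)\leq1.1L$.
\item[(iii)] If $s=0$, then $\omega\circ\tau_\gamma$ has speed at most $2(1+F'(\dot\gamma))$. Hence
\[
F(\dot\Gamma)\leq F''(\dot\gamma)+2F'(\dot\gamma)+2,\qquad\text{so}\qquad \ell_F(\Gamma)<1.65L+2.
\]
\end{itemize}
For large $k$, the norm $F$ therefore has a $(1.7L_k,2L_k)$-class in degree $d_k+e_k-1$. Corollary \ref{cor:riem} and Lemma \ref{lem:open} finish the proof.\qed

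\section{Symmetric spaces}\label{sec:sym}

We now turn to spaces that need not split. The role of the second factor will be played by a second direction in a maximal flat. Throughout the section $\kk=\Ft$.

\subsection{Main result}

\begin{thm}\label{thm:sym}
Let $M$ be a simply connected compact symmetric space of rank at least two. There is a non-empty $C^0$-open set of Riemannian metrics on $M$ each of which satisfies $\beta_i(\Omega M;\Ft)\geq c\,i$ for some $c>0$ and all $i$ in an infinite set with bounded gaps. For $M=S^2\times S^2$ this set contains all large integers.
\end{thm}

Combining this with the theorem of Chen--Deng--Zhang \cite[Theorem 2.1]{CDZ1} recalled in the introduction, we obtain:

\begin{cor}
A simply connected compact symmetric space $M$ of positive dimension has rank one if and only if $\sup_i\beta_i(\Omega M;\Ft)<\infty$ for every Riemannian metric on $M$.
\end{cor}

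The proof of Theorem \ref{thm:sym} occupies the rest of the section. We define two norms in \S\ref{subsec:norms}, build a parameter space in \S\ref{subsec:fold}, and put them together in \S\ref{subsec:pf-sym}.

\subsection{Background on Bott--Samelson cycles}\label{subsec:BS}

Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the connected stabilizer of a point $o$. We use the metric given by minus the Killing form of $\mathfrak g=\fk\oplus\fp$. Let $\fa\subset\fp$ be maximal abelian, and let $Z$ be its centralizer in $K$. For $v\in\fa$ write $\exp v=e^v\cdot o$. For $y=kZ\in K/Z$, the point $y\cdot\exp v:=k\cdot\exp v$ is well defined.

A \emph{wall} is an affine hyperplane in $\fa$ of the form $\{\alpha=\pi j\}$, with $\alpha$ a restricted root and $j\in\Z$. A vector is \emph{regular} if no root vanishes on it. For a wall $H$, let $\fm_H\subset\fk$ be the sum of the root spaces $\fk_\alpha$ over the positive roots that are constant on $H$ with value in $\pi\Z$. The following facts are standard, see \cite[Chapter VII]{He}.
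\begin{itemize}
\item[(S1)] The stabilizer $K_v\subset K$ of $\exp v$ has Lie algebra $\fz\oplus\bigoplus_{H\ni v}\fm_H$. As $M$ is simply connected, $K_v/Z$ is connected.
\item[(S2)] If $v$ lies on no wall, then $\fp\cap\Ad(e^v)\fp=\fa$, and $\exp v$ is not conjugate to $o$ along any geodesic.
\item[(S3)] A regular vector of $\fa$ has stabilizer $Z$ in $K$, and lies in no other maximal abelian subspace of $\fp$.
\end{itemize}
We write $kZ\sim_vk'Z$ if $k^{-1}k'\in K_v$. When $v$ lies on exactly one wall $H$, this relation depends only on $H$, and we denote it by $\sim_H$. If $y\sim_Hy'$, then $y\cdot\exp$ and $y'\cdot\exp$ agree on $H$.

Let $q$ be conjugate to $o$ along no geodesic. Bott and Samelson \cite[Theorems I and II]{BS} attach to each geodesic $\gamma\in P(o,q)$ a class $x_\gamma\in H_*(P(o,q))$, and prove that these classes form a basis. The class $x_\gamma$ is represented by broken geodesics whose velocity vectors all lie in the $G$-orbit of $\dot\gamma(0)$. Suppose that $\gamma(t)=\exp(tv)$ and that the open segment $(0,v)$ crosses the walls $H_1,\dots,H_m$, one at a time. Then this cycle is parametrized by the closed manifold
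\begin{equation}\label{eq:BS}
X_0=\{(y_0,\dots,y_m)\in(K/Z)^{m+1}:\ y_{j-1}\sim_{H_j}y_j,\ \ y_m=Z\},
\end{equation}
of dimension $\sum_j\dim\fm_{H_j}$. The corresponding path is $y_j\cdot\exp(tv)$ between the $j$-th and the $(j+1)$-st crossings. By homogeneity, all of this holds with any point in place of $o$.

By a \emph{Finsler metric} we mean a norm that is smooth and strongly convex away from the zero section.

\begin{lem}\label{lem:count}
Let $F\leq\|\cdot\|$ be Finsler metrics on $M$, with $\|\cdot\|$ invariant under $G$. Suppose that equality holds on all velocity vectors of the geodesics of $M$ issuing from a point $p$. If $q$ is not conjugate to $p$, then in $H_*(P(p,q))$ we have
\[
V_F(b)=V_{\|\cdot\|}(b)=\operatorname{span}\{x_\gamma:\|\dot\gamma\|<b\}.
\]
\end{lem}

\begin{proof}
The norm $\|\cdot\|$ is invariant under parallel transport. By the first variation formula, its geodesics are those of $M$. The function $\|\cdot\|^2-F^2$ is non-negative and vanishes on the velocity vectors of the geodesics from $p$, so its differential vanishes there too. These curves are therefore also geodesics of $F$, and the exponential maps of $F$ and of $M$ at $p$ coincide. In particular, the $F$-geodesics from $p$ to $q$ are non-degenerate.

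The Morse inequalities (\cite[\S\S16--17]{Mi}, and \cite{Sh} for Finsler metrics) now bound $\dim V_F(b)$ by the number of $\gamma$ with $\|\dot\gamma\|<b$. The corresponding classes $x_\gamma$ are linearly independent and belong to $V_{\|\cdot\|}(b)\subset V_F(b)$.
\end{proof}

\subsection{Two norms}\label{subsec:norms}

Let $W'$ be the finite group acting on $\fa$ generated by the Weyl group and $-1$. Choose a unit vector $\lambda\in\fa$ with trivial stabilizer in $W'$, such that no point of the ray $(0,\infty)\lambda$ lies on two walls. A generic $\lambda$ will do, and it is regular. Since $\dim\fa\geq2$, there is a unit vector $\nu\in\fa$ orthogonal to $\lambda$.

Choose a smooth, $W'$-invariant, positively $1$-homogeneous function $\psi$ on $\fa\setminus\{0\}$ that vanishes near the non-regular directions and equals $\langle\nu,\cdot\rangle$ near $\lambda$. It extends to a smooth, even, $G$-invariant function on $TM$ minus the zero section. For small $\delta>0$,
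\[
\|\xi\|_\pm=|\xi|\pm\delta\psi(\xi)
\]
are $G$-invariant Finsler metrics, and $\|\lambda\|_\pm=1$.

We next shrink these metrics along the orbits of two different stabilizers, in the manner of Cheeger \cite{Ch}. Let $o_+=\exp v_+$, with $v_+$ on no wall. Let $o_-=k_0\cdot o_+$, where $k_0\in K$ and $\Ad(k_0)\fa\neq\fa$. Let $(Y_i^\pm)$ be an orthonormal basis of the Lie algebra $\fk_\pm$ of the stabilizer of $o_\pm$ in $G$, viewed as Killing fields. Put $\mu_\pm(\xi)=\sum_i\langle Y_i^\pm,\xi\rangle^2$. If $\xi=f_*w$ with $f\in G$ and $w\in\fp$, then $\mu_\pm(\xi)$ is the squared norm of the projection of $\Ad(f)w$ to $\fk_\pm$. Thus $\mu_\pm(\xi)\leq|\xi|^2$, and we may define
\[
e_\pm(\xi)=|\xi|-\sqrt{|\xi|^2-\tfrac12\mu_\pm(\xi)}\ \geq0,\qquad
F_\pm=\|\cdot\|_\pm-e_\pm,\qquad F=\max\{F_+,F_-\}.
\]
Each $F_\pm$ is a Riemannian norm plus $\pm\delta\psi$, so it is a Finsler metric for small $\delta$.

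\begin{lem}\label{lem:lower}
There is a constant $C$ with the following property. Let $T>0$ be such that $2T\lambda$ lies on no wall, and put $q=\exp(2T\lambda)$ and $\gamma_T(t)=\exp(2Tt\lambda)$. Then, in $H_*(P(o,q))$,
\[
x_{\gamma_T}\notin V_{F_+}(2T-C)+V_{F_-}(2T-C).
\]
\end{lem}

\begin{proof}
A Killing field has constant inner product with the velocity of a geodesic. So $e_\pm$ vanishes along the geodesics from $o_\pm$. By Lemma \ref{lem:count}, $V_{F_\pm}(b)=V_{\|\cdot\|_\pm}(b)$ on $P(o_\pm,q_\pm)$, for a fixed point $q_\pm$ not conjugate to $o_\pm$. Moving the endpoints there and back by concatenation changes lengths by a bounded amount. Hence $V_{F_\pm}(b-C)\subset V_{\|\cdot\|_\pm}(b)$ on $P(o,q)$, with $C$ independent of $q$ and $b$.

By Lemma \ref{lem:count} at $o$, both spaces $V_{\|\cdot\|_\pm}(2T)$ are spanned by elements of the basis $(x_\gamma)$. The element $x_{\gamma_T}$ is not among them, because $\|\dot\gamma_T\|_\pm=2T$.
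\end{proof}

We also need upper bounds for $F_\pm$ along the flats through $o$. Let $y=kZ$, and let $\xi$ be the derivative of $y\cdot\exp$ at $v\in\fa$ in the direction $w\in\fa$. Then $\xi=(ke^v)_*w$ and $\Ad(ke^v)w=\Ad(k)w$. So $e_\pm(\xi)$ and $F_\pm(\xi)$ do not depend on $v$, and we denote them by $e_\pm(y,w)$ and $F_\pm(y,w)$.

\begin{lem}\label{lem:speed}
There is a continuous function $\phi:K/Z\to[-1,1]$ such that, for small $\delta$ and all $y\in K/Z$:
\begin{itemize}
\item[(i)] $F_\pm(y,\lambda+\delta\chi\phi(y)\nu)\leq1-\delta^2\chi/2$ for both signs and all $\chi\in[0,1]$;
\item[(ii)] $F_\pm(y,\lambda-\delta s\nu)\leq1$ whenever $0\leq\pm s\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
The orthogonal complement of $\fk_+$ is $\Ad(e^{v_+})\fp$. By (S2), $e_+(kZ,\lambda)=0$ if and only if $\Ad(k)\lambda\in\fa$. Similarly, $e_-(kZ,\lambda)=0$ if and only if $\Ad(k)\lambda\in\Ad(k_0)\fa$. By (S3), these two zero sets are disjoint. Choose $\phi$ equal to $-1$ near the first and to $+1$ near the second. By compactness, for small $\delta$ and $|u|\leq1$,
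\begin{equation}\label{eq:e}
e_\pm(y,\lambda+\delta u\nu)\geq2\delta^2\quad\text{whenever }\phi(y)\neq\mp1.
\end{equation}
Since $\psi(\lambda+\delta u\nu)=\delta u$, we also have
\begin{equation}\label{eq:F}
F_\pm(y,\lambda+\delta u\nu)\leq1+\tfrac12\delta^2u^2\pm\delta^2u-e_\pm(y,\lambda+\delta u\nu).
\end{equation}
If $\pm u\leq0$, the right-hand side is at most $1-\delta^2|u|/2$. This proves (ii), and it proves (i) when $\phi(y)=\mp1$. In the remaining case \eqref{eq:e} and \eqref{eq:F} give the bound $1-\delta^2/2$.
\end{proof}

We now fix $\delta$. We require in addition that $\lambda\pm2\delta\nu$ lie in the open Weyl chamber of $\lambda$, which we take to be the positive one.

\subsection{Folded rhombi}\label{subsec:fold}

A Bott--Samelson path is a segment folded along walls. To leave room for steering, we fold a two-dimensional region instead.

Let $T$ be as in Lemma \ref{lem:lower}. Denote by $\pi_\sigma$ the broken line through $0$, $T\lambda+\sigma\nu$ and $2T\lambda$. For $h\in(\delta T,2\delta T)$, the lines $\pi_\sigma$ with $|\sigma|\leq h$ sweep out a rhombus $\Delta$. Every positive root increases strictly along each of them. So the walls that meet $\Delta\setminus\{0\}$ are exactly those crossed by the open segment $(0,2T\lambda)$, and each $\pi_\sigma$ crosses each of these walls once.

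These walls trace finitely many distinct lines on $\Delta$. The lines divide $\Delta$ into convex \emph{regions}, separated by \emph{edges}, and a \emph{vertex} is a point lying on at least two lines. Call $\sigma$ \emph{ordinary} if $\pi_\sigma$ contains no vertex. The value $0$ is ordinary by the choice of $\lambda$, and we choose $h$ so that $\pm h$ are ordinary.

\begin{dfn}
A \emph{folding} of $\Delta$ is a family $\mathbf y=(y_R)$ of points of $K/Z$, indexed by the regions, such that:
\begin{itemize}
\item[(i)] $y_R\sim_Hy_{R'}$ whenever $R$ and $R'$ share an edge contained in the wall $H$;
\item[(ii)] $y_R=Z$ for the region containing $2T\lambda$.
\end{itemize}
We denote the space of foldings by $X$.
\end{dfn}

The space $X$ is a compact real-analytic set, hence a polyhedron. A folding determines a continuous map $f_{\mathbf y}:\Delta\to M$, equal to $y_R\cdot\exp$ on $R$, with $f_{\mathbf y}(0)=o$ and $f_{\mathbf y}(2T\lambda)=q$. Keeping only the regions met by $\pi_0$ gives a map from $X$ to the manifold $X_0$ of \eqref{eq:BS} associated to $\gamma_T$.

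\begin{prop}\label{prop:onto}
The map $H_*(X)\to H_*(X_0)$ is surjective.
\end{prop}

\begin{proof}
Let $I\subset[-h,h]$ be an interval containing $0$, with ordinary endpoints. Define $X_I$ like $X$, but using only the regions and edges crossed by the $\pi_\sigma$ with $\sigma\in I$ ordinary. Then $X_{\{0\}}=X_0$ and $X_{[-h,h]}=X$. As $I$ grows, $X_I$ changes only when an endpoint passes one of the finitely many values $\sigma$ that are not ordinary.

Let $v$ be a vertex on such a $\pi_\sigma$, lying on $m$ lines. These lines divide the plane into $2m$ sectors. The path $\pi_\sigma$ crosses them only at $v$, so it runs through two opposite sectors and leaves $m-1$ sectors on each side. The $m-1$ regions at $v$ on the far side, and the $m$ edges at $v$ that bound them, have therefore not been met before. Different vertices on $\pi_\sigma$ contribute different regions and edges, so we may treat the vertices one at a time.

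Number the walls $H_1,\dots,H_m$ through $v$ in the order in which they are crossed on the far side, and put
\[
E=\{(y_0,\dots,y_m):y_{j-1}\sim_{H_j}y_j\},\qquad E_0=\{(y,y'):y\sim_vy'\}.
\]
Let $p:E\to E_0$ send $(y_0,\dots,y_m)$ to $(y_0,y_m)$. The values of an element of $X_I$ on the two regions at $v$ traversed by $\pi_\sigma$ are related by $\sim_v$, as one sees by going around $v$ on the near side. This defines a map $X_I\to E_0$. Passing the vertex replaces $X_I$ by the fiber product $X_I\times_{E_0}E$.

We claim that $p$ has odd degree. By (S1), $E$ and $E_0$ are closed connected manifolds of the same dimension. The differential of $p$ at $(Z,\dots,Z)$ is an isomorphism, because over $y_0=Z$ it is the sum map $\bigoplus_j\fm_{H_j}\to\operatorname{Lie}(K_v)/\fz$. It remains to show that this point is the only preimage of $(Z,Z)$.

Let $y_0=y_m=Z$ and $y_j=k_jZ$. Take a very short segment $t\mapsto v'+t\lambda$ that passes $v$ on the far side and crosses $H_1,\dots,H_m$. Folding it by the $y_j$ gives a curve with the same ends and the same speed as $\exp(v'+t\lambda)$. The latter is the unique minimizing geodesic between its ends, so the two curves coincide. Hence each $k_j$ fixes an arc of this geodesic, and so commutes with the transvections $e^{t\lambda}$ along it. By (S3), $k_j\in Z$. This proves the claim.

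In the derived category of sheaves on $E_0$, the composition of the unit and the trace
\[
\Ft\longrightarrow Rp_*\Ft=Rp_!\,p^!\,\Ft\longrightarrow\Ft
\]
is multiplication by the degree of $p$, hence the identity. By proper base change (see \cite[Chapters II--III]{KS}), the unit is also split for the projection $X_I\times_{E_0}E\to X_I$. Both spaces are compact polyhedra, so this projection is injective on singular cohomology and surjective on homology. The map $X\to X_0$ is a composition of such projections.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}\label{subsec:pf-sym}

Call a Lipschitz path in $\Delta$ \emph{admissible} if its velocity has the form $\lambda+\delta u\nu$ with $|u|\leq1$. Such a path crosses each of our lines with normal speed bounded below. Hence there is a Lipschitz function $\chi:\Delta\to[0,1]$ that vanishes on the lines and such that every admissible path spends time at most $T/2$ in $\{\chi<1\}$.

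For $\mathbf y\in X$ define $u_{\mathbf y}:\Delta\to[-1,1]$ to be $\chi\,\phi(y_R)$ on each region $R$, and $0$ on the lines. This function is Lipschitz, uniformly in $\mathbf y$, and depends continuously on $\mathbf y$. Define an admissible path $c_{\mathbf y}:[0,2T]\to\Delta$ by $c_{\mathbf y}(0)=0$ and
\[
\dot c_{\mathbf y}=\begin{cases}\lambda+\delta\,u_{\mathbf y}(c_{\mathbf y})\,\nu&\text{on }[0,T],\\[2pt]
\lambda-\delta\,s(\mathbf y)\,\nu&\text{on }[T,2T],\end{cases}
\qquad s(\mathbf y)=\frac1T\int_0^Tu_{\mathbf y}(c_{\mathbf y}(t))\,dt.
\]
The second half undoes the sideways drift of the first, so $c_{\mathbf y}(2T)=2T\lambda$. Let $\Gamma(\mathbf y)\in P(o,q)$ be the path $f_{\mathbf y}\circ c_{\mathbf y}$, rescaled to $[0,1]$. The map $\Gamma$ is continuous in $H^1$, since the velocities are bounded and vary continuously away from the finitely many crossing times.

Linear interpolation between $c_{\mathbf y}$ and $t\mapsto t\lambda$ goes through admissible paths. It shows that $\Gamma$ is homotopic to the composition of $X\to X_0$ with the Bott--Samelson cycle. By Proposition \ref{prop:onto}, there is $x\in H_*(X)$ with $\Gamma_*x=x_{\gamma_T}$.

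By Lemma \ref{lem:speed}(i), the first half of $\Gamma(\mathbf y)$ has $F$-length at most $T-\delta^2T/4$. By Lemma \ref{lem:speed}(ii), the second half has $F_+$-length at most $T$ if $s\geq0$, $F_-$-length at most $T$ if $s\leq0$, and $F$-length at most $T$ if $s=0$. Proposition \ref{prop:MV} and Lemma \ref{lem:lower} now show that, for large $T$, the norm $F$ has a
\[
\bigl((2-\delta^2/5)T,\ 2T-C\bigr)\text{-class}
\]
on $P(o,q)$, in degree $\dim X_0-1$. Concatenation with a path of bounded length from $q$ to $o$ transfers this class to $\Omega M$, and changes both levels by a bounded amount.

The norm $F$ does not depend on $T$, so it has long bars in these degrees. As $T$ grows, $\dim X_0$ increases by $\dim\fm_H\leq\dim K$ each time $2T\lambda$ crosses a wall $H$. The degrees therefore form an infinite set with bounded gaps. For $S^2\times S^2$ every $\fm_H$ is one-dimensional, and all large degrees occur. Since $\dim M\geq4$, Corollary \ref{cor:riem} and Lemma \ref{lem:open} complete the proof.\qed

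\begin{rem}
(a) Long bars are a property of the metric and not of the manifold alone. For the symmetric metric the energy on $P(o,q)$ is a perfect Morse function over $\Ft$ by \cite{BS}, so uniform death holds for it in every rank.

(b) Dimension four is the first in which Theorem \ref{thm:prod} can have an analogue for $\Omega M$ over $\Ft$. In dimensions two and three a closed simply connected manifold is a sphere, and \cite{CDZ1} applies.

(c) We have not determined all the simply connected manifolds on which uniform death holds for every metric. For example, our constructions do not cover connected sums of several copies of $S^2\times S^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BMW} J. Block, F. Manin and S. Weinberger, \emph{Persistent homology of function spaces}, arXiv:2505.16907.

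\bibitem{BS} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

\bibitem{BBF} A. Braides, G. Buttazzo and I. Fragal\`a, \emph{Riemannian approximation of Finsler metrics}, Asymptot. Anal. 31 (2002), 177--187.

\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem{CDZ1} Z. Chen, S. Deng and H. Zhang, \emph{Infinitely many closed geodesic images on simply connected compact rank-one symmetric spaces}, arXiv:2610.21054.

\bibitem{CDZ2} Z. Chen, S. Deng and H. Zhang, \emph{Infinitely many closed geodesics on manifolds with finite fundamental group}, arXiv:2612.19995.

\bibitem{Gr78} M. Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978), 303--310.

\bibitem{Gr99} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

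\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Mi} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem{NR} A. Nabutovsky and R. Rotman, \emph{Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. 23 (2013), 367--414.

\bibitem{OA} OpenAI, \emph{Infinitely many closed geodesic images on every Riemannian sphere}, preprint, September 2026, github.com/openai/math.

\bibitem{Os} P. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{Se} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.

\bibitem{SZ} E. Shelukhin and J. Zhang, \emph{Hyperbolic to infinitely many geodesics on spheres}, arXiv:2612.21428.

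\bibitem{Sh} Z. Shen, \emph{Lectures on Finsler geometry}, World Scientific, 2001.

\bibitem{Us} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011), 1--57.

\bibitem{VS} M. Vigu\'e-Poirrier and D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. 11 (1976), 633--644.

\end{thebibliography}

\end{document}
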